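\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title{How good are the GJK and Wolfe algorithms in fixed dimension?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gilbert--Johnson--Keerthi (GJK) algorithm and Wolfe's algorithm are standard methods for finding the point of a convex set nearest to the origin. Both are known to reach accuracy $\eps$ in $O(1/\eps)$ iterations, but the examples that match this bound have dimension of order $1/\eps$. We show that the bound is not tight in any fixed dimension, and that the saving decays exponentially with the dimension: in $\R^d$ the worst-case number of iterations lies between $\eps^{-1+(2/3)^{\lfloor d/3\rfloor}}$ and $\eps^{-1+(2/3)^{d-2}}$, up to polylogarithmic factors. Consequently, the smallest dimension in which these algorithms need about $1/\eps$ iterations is $\Theta(\log\log(1/\eps))$.
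\end{abstract}

\section{Introduction}

Suppose that we want to find the point of a convex set $K\subseteq\R^d$ that is closest to the origin. For example, $K$ may be the Minkowski difference of two solids, in which case we are computing the distance between them. It may be the base polytope of a submodular function, in which case the nearest point reveals the minimizers of the function. In such applications $K$ is not listed explicitly. We have a routine that minimizes a linear function over $K$, and we wish to call it as few times as possible.

The two classical algorithms for this problem are due to Wolfe~\cite{Wo} and to Gilbert, Johnson and Keerthi~\cite{GJK}. They maintain a simplex inside $K$, together with the point $x$ of the simplex nearest to the origin. In each iteration they minimize $\ip{x}{\cdot}$ over $K$, add the minimizer to the simplex, move to a shorter point, and discard the vertices that are no longer needed. They differ only in how the shorter point is chosen. GJK is a basic routine of collision detection, where it is applied to polytopes and to curved bodies~\cite{GF,vdB}. Wolfe's algorithm is used for submodular minimization~\cite{CJK}.

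Let $K$ have unit diameter, and measure the error in squared distance. Both algorithms reach error $\eps$ in $O(1/\eps)$ iterations. For GJK this follows by comparison with the method of Frank and Wolfe~\cite{FW,Gi}, and for Wolfe's algorithm it was proved by Chakrabarty, Jain and Kothari~\cite{CJK}. The bound is attained on a regular simplex with about $1/\eps$ vertices, because every good solution then involves many of the vertices~\cite{Ja}.

This example says nothing about a fixed dimension, where the optimum is a combination of at most $d+1$ points. To our knowledge, the published bounds leave open the whole range between logarithmic growth and $1/\eps$. Neither end is implausible. The plain Frank--Wolfe method can be essentially as slow as $1/\eps$ on a fixed polytope~\cite{CC}, while GJK and Wolfe's algorithm converge linearly on every fixed polytope, at a rate that depends on its shape~\cite{LJ,ZGU}.

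In this paper we show that neither end is correct. In every fixed dimension $d\ge2$, both algorithms need only $\tilde O(\eps^{-1+(2/3)^{d-2}})$ iterations. Thus the error after $k$ iterations is $\tilde O(k^{-9/5})$ in $\R^4$, it is $\tilde O(k^{-27/19})$ in $\R^5$, and it always beats $1/k$ by a power of $k$. On the other hand, we construct polytopes in $\R^d$ that require $\Omega(\eps^{-1+(2/3)^{\lfloor d/3\rfloor}})$ iterations. The saving in the exponent is therefore $e^{-\Theta(d)}$. In particular, a polytope of dimension $O(\log\log(1/\eps))$ is already as hard as the regular simplex, up to logarithmic factors, and this order of dimension is necessary.

Our approach comes from the analysis of the Chord algorithm by Daskalakis, Diakonikolas and Yannakakis~\cite{DDY}. In the plane, an iteration of GJK is a chord step: it finds the point whose supporting line is parallel to the current segment. The error of a chord step may barely decrease, so the analysis in~\cite{DDY} tracks an area instead. It bounds long runs of steps near a fixed point by a trade-off between two ratios, and it charges these runs to a small number of significant events. We use all three ingredients, with a volume in place of the area and one level of charging for each dimension. The hard instance of~\cite{DDY} is a very skewed curve on which the progress is additive. Ours is skewed in the same way, but closes up into a loop, inside which we can place another hard instance.

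\smallskip
\noindent{\bf Related Work.}
Area arguments for sandwiching convex curves go back at least to Rote~\cite{Ro}, and a trade-off between two ratios is also the basis of Radzik's analysis of the discrete Newton method~\cite{Ra}. The view of GJK as a variant of the fully corrective Frank--Wolfe method is developed in~\cite{Mo}. The duality between such variants and cutting-plane methods that discard inactive cuts, which guides our construction, is studied in~\cite{ZGU}. The linear rates in~\cite{LJ,ZGU} depend on a width of the polytope that can be arbitrarily small even in the plane, so they give no bound that is uniform over convex sets.

De Loera, Haddock and Rademacher~\cite{DHR} showed that Wolfe's method, with a different insertion rule, can take a number of steps exponential in the dimension; see also~\cite{DM} for its relation to the simplex method. That line of work concerns exact termination in growing dimension. Our loop was suggested by the small cycling examples for the simplex method~\cite{HM}. A true cycle is impossible here, since the norm strictly decreases, so the loop has to drift.

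\smallskip
\noindent{\bf Structure of the paper.}
Section~\ref{sec:model} defines the algorithms and states the results. Section~\ref{sec:worst} proves the lower bound and then the upper bound. Section~\ref{sec:concl} lists the questions that remain.

\section{Model and Statement of Results}\label{sec:model}

\noindent{\bf Notation.}
We write $|x|$ for the Euclidean norm, and $\conv$ and $\aff$ for the convex and affine hulls. Logarithms are binary unless a base is shown. Throughout, $\gamma_s=(2/3)^s$.

\subsection{Definitions and Background}

Let $K\subseteq\R^d$ be compact and convex, and let $\dist(K)=\min_{y\in K}|y|$. Given $x$, a \emph{support oracle} returns a point $w\in K$ that minimizes $\ip{x}{w}$. The \emph{gap} at $x\in K$ is $v=\ip{x}{x-w}$. Comparing $w$ with the nearest point of $K$ gives
\begin{equation}\label{eq:gap}
v\ \ge\ |x|^2-|x|\dist(K)\ \ge\ \tfrac12\big(|x|^2-\dist(K)^2\big).
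\end{equation}

For a nonempty, affinely independent set $W$, let $x(W)$ be the point of minimum norm in $\aff W$. Then $\ip{x(W)}{x(W)-y}=0$ for all $y\in\aff W$. The barycentric coordinates of $x(W)$ are the \emph{weights} of the points of $W$. Following Wolfe, we call $W$ a \emph{corral} if all the weights are positive.

\subsection{The Algorithms}

Both algorithms have the form shown in Table~\ref{tab:alg}. We call any such algorithm a \emph{corral method}, and any sequence $W_0,W_1,\ldots$ that obeys these rules a \emph{run}. If $v_k>0$ then $w_k\notin\aff W_k$, so $W_k\cup\{w_k\}$ is affinely independent. Since the norm decreases, $W_{k+1}$ must contain $w_k$.

\begin{table}[h]
\centering
\begin{tabular}{|l|}
\hline
\textbf{Corral method} (\emph{Input:} a support oracle for $K$, and $x_0\in K$)\\
$W_0=\{x_0\}$. \textbf{For} $k=0,1,2,\ldots$:\\
\quad $x_k=x(W_k)$;\quad $w_k=$ the oracle's answer for $x_k$;\quad $v_k=\ip{x_k}{x_k-w_k}$.\\
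\quad \textbf{If} $v_k=0$, \textbf{return} $x_k$.\\
\quad Choose a corral $W_{k+1}\subseteq W_k\cup\{w_k\}$ with $|x(W_{k+1})|<|x_k|$.\\
\hline
\end{tabular}
\caption{The common form of the two algorithms.}\label{tab:alg}
\end{table}

GJK lets $x_{k+1}$ be the point of minimum norm in $\conv(W_k\cup\{w_k\})$, and keeps the vertices of positive weight. Wolfe's algorithm starts with $W=W_k\cup\{w_k\}$ and moves from $x_k$ toward $x(W)$ for as long as it stays in $\conv W$. It then deletes the vertices whose coordinates have become zero, and repeats until it arrives at $x(W)$. The result is a corral of smaller norm~\cite{Wo}.

We call a corral method \emph{steady} if it always satisfies
\begin{equation}\label{eq:steady}
|x_k-x_{k+1}|^2\le(d+1)\big(|x_k|^2-|x_{k+1}|^2\big).
\end{equation}
Both algorithms are steady. If $q$ is the point of minimum norm in a convex set that contains $p$, then $|p-q|^2\le|p|^2-|q|^2$. This covers GJK. It also applies to each move of Wolfe's algorithm, with the segment traversed as the convex set. An iteration has at most $d+1$ moves, so~\eqref{eq:steady} follows from the Cauchy--Schwarz inequality.

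\subsection{Our Results}

For a given method, let $N_d(\eps)$ be the worst-case number of iterations until $|x_k|^2\le\dist(K)^2+\eps$. The worst case is over all compact convex $K\subseteq\R^d$ of diameter at most $1$, all starting points, and all support oracles. We assume $0<\eps\le1/2$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for both GJK and Wolfe's algorithm and every $d\ge3$,
\[
c^{\,d}\,\eps^{-1+\gamma_{\lfloor d/3\rfloor}}\ \le\ N_d(\eps)\ \le\ \big(2^d\log(2/\eps)\big)^{O(d)}\,\eps^{-1+\gamma_{d-2}} .
\]
The lower bound holds for every corral method. The upper bound holds for every steady one, and also for $d=2$.
\end{theorem}

The lower bound is proved in Section~\ref{sec:lower}. It uses a polytope given by a list of points, with the oracle that returns the first minimizer in the list. The upper bound is proved in Section~\ref{sec:upper}. It also bounds the number of iterations until $v_k\le\eps/2$, which is a test the algorithm can perform. The two exponents agree for $d=3$. For $d\ge4$ they differ, and we do not determine the exact exponent. They are close enough, however, to locate the dimension at which the classical bound becomes sharp.

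\begin{corollary}\label{cor:threshold}
Let $\ell=\log_{3/2}\log(1/\eps)$ and fix $\tau\in(0,1)$. For both algorithms, as $\eps\to0$:
\begin{enumerate}
\item[(i)] if $d\ge3\ell+3$, then $N_d(\eps)\ge\eps^{-1}/\log^{O(1)}(1/\eps)$;
\item[(ii)] if $2\le d\le(1-\tau)\ell$, then $N_d(\eps)\le\eps^{-1}\,2^{-(1-o(1))\log^\tau(1/\eps)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), embed in $\R^d$ the instance of dimension $3\lceil\ell\rceil$. We have $\eps^{\gamma_{\lceil\ell\rceil}}\ge1/2$ and $c^{3\lceil\ell\rceil}=\log^{-O(1)}(1/\eps)$. For (ii), we have $\eps^{\gamma_{d-2}}\le2^{-\log^\tau(1/\eps)}$, and the remaining factor is $2^{O(\ell^2)}$.
\end{proof}

\section{Worst-Case Analysis}\label{sec:worst}

\subsection{Lower Bound}\label{sec:lower}

We prove the lower bound by induction, using the following notion.

\begin{definition}
A finite list $A$ of points is \emph{$(\kappa,N)$-hard} if $|a|^2\le\kappa$ for all $a\in A$, if $0.5\le\dist(\conv A)\le0.7$, and if the following holds. In every run that starts at the first point of $A$, with the oracle returning the first minimizer in $A$, we have $|x_k|\ge0.9$ for all $k<N$.
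\end{definition}

\begin{theorem}\label{thm:nest}
There are absolute constants $n_0,c_1,C_1>0$ such that the following holds for all integers $n\ge n_0$. If $\R^{d'}$ contains a $(\kappa',N')$-hard list, then $\R^{d'+3}$ contains a list that is
\[
\big(C_1n\max\{n^2,\kappa'\},\ c_1nN'\big)\text{-hard}.
\]
The conclusion also holds for $d'=0$, with $\kappa'=0$ and $N'=1$.
\end{theorem}

We first explain the idea. In dual form, a corral method minimizes the maximum of a few affine functions, which we call \emph{cuts}. It adds the cut that is largest at the current point and discards the inactive ones. We place two kinds of cuts along each side of a triangle in the plane. A \emph{floor} has slope about $1$ and rises toward the interior. A \emph{wall} has slope about $4n$ and rises toward the exterior. A floor and a wall meet in a nearly level crease. The method follows a crease to the next corner, finds a new wall there, and turns onto the next crease. Each step gains only $\Theta(1/n)$, so the method goes around the triangle $\Omega(n)$ times.

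We then attach the smaller hard instance, in separate coordinates, so that its constraints are active at just one corner. At each visit to that corner the method runs through the smaller instance. When it leaves, it discards all of this work.

The formal proof has two steps. The first builds the loop, and the second inserts the smaller instance.

\medskip
\noindent\textbf{\emph{Step 1: the loop.}}
Let $\delta=1/n$ and $m=\lfloor\alpha n\rfloor$, where $\alpha>0$ is a small constant. We write $a\approx b$ if $a-b$ can be made smaller than any prescribed constant, uniformly in all indices, by taking $\alpha$ small and $n$ large. When $b$ is displayed as a multiple of $\delta$ or of $n$, the notation means $a/b\approx1$. We use finitely many such estimates, and $\alpha$ and $n_0$ are fixed so that all of them are accurate enough.

Let $e_0,e_1,e_2\in\R^2$ be unit vectors at mutual angles of $120^\circ$, with indices read modulo $3$. For $U\in\R^2$ let
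\[
\beta_j(U)=\tfrac13+\ip{e_j}{U},\qquad Y_j=n\beta_j-\tfrac12\beta_{j-1}.
\]
Thus $\beta_0+\beta_1+\beta_2=1$. For $0\le j\le m$ define the floors and the walls by
\[
F_j=j\delta+\varphi_j\beta_j,\qquad C_j=j\delta+\omega_j(q_j-Y_j),\qquad \omega_j=4-20j\delta ,
\]
where $\varphi_j\approx1$ and $q_j\approx0$ will be chosen below. The \emph{class} of $F_j$ or $C_j$ is $j\bmod3$.

Let $P_k$ be the point where $F_k=C_k=F_{k+1}$, and let $Q_k$ be the point where $C_k=F_{k+1}=C_{k+1}$. We call these points \emph{vertices}. The three cuts form the \emph{basis} of the vertex, and their common value is its \emph{level}. The loop is the sequence
\[
Q_4,\ P_5,\ Q_5,\ P_6,\ \ldots,\ Q_{m-2},\ P_{m-1}.
\]
Consecutive bases share two cuts. If $p$ is a vertex of the loop with basis $B$ and level $t$, we write $p^+,B^+,t^+$ for the next vertex, its basis and its level. Let $\mathcal G$ consist of the floors $F_5,\ldots,F_m$ and the walls $C_4,\ldots,C_m$.

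\begin{lemma}\label{lem:loop}
The numbers $\varphi_j\approx1$ and $q_j\approx0$ can be chosen so that the following hold along the loop.
\begin{enumerate}
\item[(i)] At $P_k$ and $Q_k$ we have $\beta_k\approx\beta_{k+1}\approx0$. Every vertex has $|p|\le1$ and $t\approx0$, and $t^+\le t+2\delta$.
\item[(ii)] The unique largest cut of $\mathcal G$ at $p$ is the one in $B^+\setminus B$, and its value is $\approx1$ or $\approx2$. The cut in $B\setminus B^+$ has value at most $t^+$ at $p^+$.
\item[(iii)] The gradients of the cuts of a basis form a triangle whose interior contains the disc of radius $\delta/5$ about the origin.
\item[(iv)] Wherever $Y_j\le-1$, the wall of smallest index is strictly the largest among the walls of $\mathcal G$ in the class of $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
To locate $P_k$ and $Q_k$ we use the coordinates $y=n\beta_k$ and $z=n\beta_{k+1}$. Then
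\[
\beta_{k+2}=1-\delta(y+z),\qquad Y_k=y-\tfrac12+\tfrac\delta2(y+z),\qquad Y_{k+1}=z-\tfrac\delta2y ,
\]
and the two vertices solve the linear systems
\begin{align*}
P_k:&\quad \omega_k(q_k-Y_k)=\delta\varphi_ky, && \varphi_ky=1+\varphi_{k+1}z;\\
Q_k:&\quad \omega_k(q_k-Y_k)=\delta(1+\varphi_{k+1}z), && \omega_{k+1}(q_{k+1}-Y_{k+1})=\delta\varphi_{k+1}z .
\end{align*}
Regard $\delta$ as a free parameter. Near $\delta=0$, $\varphi=1$, $q=0$, $\omega=4$ both systems are nonsingular. Their solutions are therefore smooth functions of the parameters, and these functions do not depend on $k$. At $\delta=0$ they are
\begin{equation}\label{eq:zero}
P_k:\ \ y=q_k+\tfrac12,\ \ z=\frac{\varphi_k(q_k+\frac12)-1}{\varphi_{k+1}};\qquad\quad
Q_k:\ \ y=q_k+\tfrac12,\ \ z=q_{k+1}.
\end{equation}
So $(y,z)\approx(\frac12,-\frac12)$ at $P_k$ and $(y,z)\approx(\frac12,0)$ at $Q_k$. The levels of these vertices exceed $k\delta$ by $\approx\delta/2$ and $\approx\delta$ respectively. This gives (i).

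Let $\xi_k$ be the value of $y+z$ at $Q_k$, and let $\zeta_k=Y_{k+1}(P_k)\approx-\frac12$. Set $\varphi_j=1$ and $q_j=0$ for $j\le4$. For $j=2,3,\ldots,m-3$ choose $\varphi_{j+3}$ and $q_{j+3}$ so that
\begin{equation}\label{eq:break}
F_{j+3}=F_j\ \text{ on the line }\ \beta_j=1-\delta(\xi_{j-2}+\delta),\qquad
C_{j+3}=C_j\ \text{ on the line }\ Y_j=\zeta_{j-1}+\delta .
\end{equation}
These lines depend only on parameters already chosen. Solving, we obtain
\[
\varphi_{j+3}-\varphi_j=\frac{-3\delta}{1-\delta(\xi_{j-2}+\delta)}\approx-3\delta,\qquad
q_{j+3}-q_j=\delta\,\frac{60(q_j-\zeta_{j-1}-\delta)-3}{\omega_{j+3}}\approx\frac{27}{4}\,\delta .
\]
There are at most $\alpha n$ increments, so by induction $\varphi_j-1$ and $q_j$ remain $O(\alpha)$, as required. Also $\omega_{j+3}-\omega_j=-60\delta$, and the expressions~\eqref{eq:zero} do not involve $\omega$. The mean value theorem and~\eqref{eq:zero} now give, for $k\ge2$,
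\[
\xi_{k+3}-\xi_k\approx\frac{27}{2}\,\delta,\qquad
\zeta_{k+3}-\zeta_k\approx\Big(-\frac32+\frac{27}{4}-\frac32\Big)\delta=\frac{15}{4}\,\delta .
\]
Both increments exceed $\delta$.

We next compare cuts of the same class. The difference $F_{j+3}-F_j$ is a decreasing function of $\beta_j$. We have $\beta_j(Q_{j-2})=1-\delta\xi_{j-2}$ and $\beta_j(Q_{j+1})=1-\delta\xi_{j+1}$, so by~\eqref{eq:break} the zero of this difference lies strictly between these two values. Thus, within a class, the zeros interlace the values of $\beta_j$ at the vertices, and $F_{k+2}$ is strictly the largest floor of its class at $Q_k$. Likewise $C_{j+3}-C_j$ is an increasing function of $Y_j$, whose zero lies strictly between $\zeta_{j-1}$ and $\zeta_{j+2}$. So $C_{k+1}$ is strictly the largest wall of its class at $P_k$. All these zeros are $\approx-\frac12$, which gives (iv).

The approximate values of the different classes are as follows.
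\[
\begin{array}{c|cc|ccc}
 & \text{floors }k,\,k+1 & \text{floors }k+2 & \text{walls }k & \text{walls }k+1 & \text{walls }k+2\\ \hline
P_k & 0 & 1 & 0 & 2 & -4n\\
Q_k & 0 & 1 & 0 & 0 & -4n
\end{array}
\]
Hence the largest cut is $C_{k+1}$ at $P_k$ and $F_{k+2}$ at $Q_k$. The cut dropped on arrival at $P_k$ is $C_{k-1}$, whose value there is $\approx-4n$. The cut dropped on arrival at $Q_k$ is $F_k$, and there $F_k-F_{k+1}=\delta(\varphi_ky-1-\varphi_{k+1}z)\approx-\delta/2$. This proves (ii).

Finally, in the basis $(e_k,e_{k+1})$ of the plane,
\[
\nabla F_k=(\varphi_k,0),\quad\nabla F_{k+1}=(0,\varphi_{k+1}),\quad
\nabla C_k=-\omega_k\big(n+\tfrac12,\tfrac12\big),\quad\nabla C_{k+1}=\omega_{k+1}\big(\tfrac12,-n\big).
\]
In the triangle of $P_k$, the side from $\nabla F_k$ to $\nabla C_k$ is almost parallel to the first axis and crosses the second axis at $\approx-\delta/2$. In the triangle of $Q_k$, the side from $\nabla F_{k+1}$ to $\nabla C_{k+1}$ is almost parallel to the second axis and crosses the first axis at $\approx\delta/2$. In both cases the origin is inside the triangle, at distance $\approx\sqrt3\,\delta/4$ from this side and at distance $\Omega(1)$ from the other two. This proves (iii).
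\end{proof}

\medskip
\noindent\textbf{\emph{Step 2: nesting.}}
We use the following dual description. If $W$ is a corral with $x=x(W)\ne0$, its \emph{dual point} is $u=x/|x|^2$. It is a positive combination of $W$, and $\ip{w}{u}=1$ for all $w\in W$. Conversely, an affinely independent set that admits such a vector $u$ is a corral with dual point $u$. The \emph{violation} of a point $a$ at $u$ is $1-\ip{a}{u}$, and the oracle returns a point of largest violation. If no point of $W$ has positive violation at some vector $\hat u$, then every point of $\conv W$ has norm at least $1/|\hat u|$.

Let $A'\subseteq\R^{d'}$ be the given hard list, or the empty list if $d'=0$. Since $\dist(\conv A')\ge\frac12$, there is a vector $u^*$ with $|u^*|\le2$ and $\ip{w'}{u^*}\ge1$ for all $w'\in A'$. Set
\[
M=1000,\qquad\sigma=\sqrt{\delta/M},\qquad\rho=3000\sqrt n,\qquad D=40\big(\beta_0-\tfrac12\big).
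\]
For an affine function $G$ on $\R^2$, a point $U\in\R^2$ and a number $t<1$, define vectors in $\R^3$ by
\[
a(G)=\big(-\nabla G/\sigma,\ 1-G(0)\big),\qquad u(U,t)=\frac{(\sigma U,\,1)}{1-t}.
\]
The new list $A$ consists of the \emph{outer points} $(a(G),0)$ for $G\in\mathcal G$, beginning with that of $F_5$, followed by the \emph{inner points} $(a(D),\rho w')$ for $w'\in A'$, in the order of $A'$. We identify an outer point with its cut, and an inner point with $w'$. At a vector $(u(U,t),u')$ the violations of $G$ and of $w'$ are, respectively,
\begin{equation}\label{eq:viol}
\frac{G(U)-t}{1-t}\qquad\text{and}\qquad b-\rho\ip{w'}{u'},\quad\text{where } b=\frac{D(U)-t}{1-t}.
\end{equation}

All squared norms in $A$ are $O(n\max\{n^2,\kappa'\})$. At $U=0$ the floors are $\approx\frac13$, while the walls and $D$ are negative. So nothing is violated at $(u(0,0.4),0)$, and $\dist(\conv A)\ge0.6$. The convex combination of $F_5,F_6,F_7$ with zero gradient gives a point of norm $\approx\frac23$, so $\dist(\conv A)\le0.7$.

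It remains to analyze a run. We say that a corral is \emph{at the vertex $p$} if its outer points are exactly the basis of $p$.

\begin{claim}\label{cl:start}
The corral $W_2$ is at $Q_4$.
\end{claim}

\begin{proof}
If $x$ is a positive multiple of $(\sigma U,1,0)$, then the oracle compares the values at $U$ of the cuts in $\mathcal G$ and of $D$. The starting point has this form with $U=-Ze_5$, where $Z\approx\frac32Mn$. There the walls of class $5$ have values $\Theta(n^2)$, the other walls are negative, and the floors and $D$ are $O(n)$. By Lemma~\ref{lem:loop}(iv), $w_0=C_5$. This point is longer than $x_0$, so $W_1=\{F_5,C_5\}$.

The weight of $C_5$ in $x_1$ is $\theta=\ip{x_0}{x_0-w_0}/|x_0-w_0|^2$. The numerator is $\approx4Mn^2$ and the denominator is $\approx16Mn^3$, so $\theta\approx\delta/4$. Since $F_5(0)\approx\frac13$ and $C_5(0)\approx-\frac43n$, the third coordinate $h$ of $x_1$ is $\approx1$. Hence $x_1=h(\sigma U,1,0)$ with
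\[
U=-\frac{Mn}{h}\big((1-\theta)\nabla F_5+\theta\nabla C_5\big).
\]
Write $U=se_5+s'e_6$. Then $s'\approx M/2$, and $\beta_4=\frac12-\frac12\beta_5-\frac34s'$ at $U$. The equation $F_5(U)=C_5(U)$ now gives $\beta_5=O(\delta)$, and so $\beta_4\approx\frac12-\frac38M$. Thus $|U|=O(1)$ and $|x_1|=O(1)$. At $U$ the walls of class $4$ are positive and of order $n$, while all other cuts and $D$ are at most $O(1)$. By Lemma~\ref{lem:loop}(iv), $w_1=C_4$.

The segments from $\nabla C_4$ to $\nabla F_5$ and to $\nabla C_5$ are at distance $\Omega(1)$ from the origin. So a proper subset of $\{C_4,F_5,C_5\}$ that contains $C_4$ spans only points of norm $\Omega(1/\sigma)$, which exceeds $|x_1|$. Hence $W_2=\{C_4,F_5,C_5\}$.
\end{proof}

\begin{claim}\label{cl:shape}
Let $W$ be a corral at a vertex $p$ of level $t$, let $V$ be its set of inner points, and let $b=(D(p)-t)/(1-t)$. Then the dual point of $W$ is $\big(u(p,t),(b/\rho)\tilde u\big)$, where $\tilde u=0$ if $V$ is empty. If $V$ is not empty, then $b>0$, and $V$ is a corral of $A'$ with dual point $\tilde u$.
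\end{claim}

\begin{proof}
The three outer points are affinely independent and lie in the plane $\ip{\cdot}{u(p,t)}=1$ of $\R^3$. So they are linearly independent, and they determine the first three coordinates of the dual point. The remaining part is $u'=\rho\sum_{w'\in V}\mu_{w'}w'$ with positive coefficients, and $\rho\ip{w'}{u'}=b$ for $w'\in V$ by~\eqref{eq:viol}. If $V$ is not empty, then $u'\ne0$ because $0\notin\conv A'$, and $|u'|^2=b\sum\mu_{w'}$ shows that $b>0$. The vector $\tilde u=\rho u'/b$ then has the two properties that characterize the dual point of $V$.
\end{proof}

The next claim shows that the method has no real choice.

\begin{claim}\label{cl:forced}
Suppose that the current corral is at a vertex $p$ of the loop other than the last. If the oracle returns an inner point, the next corral is at $p$. Otherwise it is at $p^+$.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:loop}(ii), the only outer point that can be returned is the one in $B^+\setminus B$. So the set $T$ of outer points of the next corral lies in $B\cup B^+$. It is not all of $B\cup B^+$, since four affinely independent points of $\R^3$ have the origin in their affine hull. The next corral contains the returned point, so it suffices to show that $T$ contains $B$ or $B^+$.

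Suppose not. Consider a point of the disc in Lemma~\ref{lem:loop}(iii). Its representations as an affine combination of the four gradients form a line. The nonnegative ones form the segment between its representations in the triangles of $B$ and of $B^+$. Each of them is therefore positive on all of $B$ or on all of $B^+$. It follows that the convex hull of the gradients in $T$ misses the disc, and there is a unit vector $e$ with $\ip{\nabla G}{e}\le-\delta/5$ for all $G\in T$.

Let $U=p^++25e$ and $t'=t^+-5\delta\le t-3\delta$. All four cuts are at most $t^+$ at $p^+$, so $G(U)\le t'$ for $G\in T$. Also $|U|\le26$, so $(D(U)-t')/(1-t')\le1100$. By~\eqref{eq:viol}, no point of the next corral is violated at
\[
\hat u=\big(u(U,t'),\ 1100\,u^*/\rho\big).
\]
On the other hand, since $t\approx0$,
\[
|\hat u|^2\le\frac{1+0.676\,\delta}{(1-t+3\delta)^2}+0.54\,\delta<\frac1{(1-t)^2}.
\]
By Claim~\ref{cl:shape} the right side is at most the squared norm of the current dual point. So the next iterate is longer than the current one, a contradiction.
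\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nest}]
The run cannot stop before the last vertex, since an outer point is violated. It cannot stay at a vertex forever, since there are finitely many corrals and the norm decreases. By Claims~\ref{cl:start} and~\ref{cl:forced} it visits all the vertices of the loop in order. At each vertex $|b|\le21$ and $|\tilde u|\le2$, so by Claim~\ref{cl:shape} the iterates have norm $\approx1$. The two initial iterates are longer still. Thus $|x_k|\ge0.9$ throughout. If $A'$ is empty, this proves the theorem.

Otherwise, consider an index $k\equiv1\pmod3$ with $5\le k\le m-2$. At $Q_{k-1}$ we have $\beta_0\approx0$, hence $b<0$, and the corral has no inner points. So the run arrives at $P_k$ with no inner points. At $P_k$ we have $\beta_0\approx1$ and $b\approx20$. The violation of an inner point $w'$ is $b\,(1-\ip{w'}{\tilde u})$, while all outer violations are less than $3$.

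Initially $\tilde u=0$, so the oracle returns the first point of $A'$. After that, let $\tilde x$ be the iterate of the inner corral $V$. As long as $|\tilde x|\ge0.9$, inequality~\eqref{eq:gap} shows that the largest inner violation is at least $b\,(1-0.7/0.9)>4$. The oracle then returns the inner point that the oracle of $A'$ would return for $\tilde x$. By Claims~\ref{cl:shape} and~\ref{cl:forced}, the inner part of the next corral is a corral of $A'$ contained in $V$ together with this point. Its dual point is longer, because the first three coordinates of the full dual point do not change.

The inner corrals therefore form a run on $A'$, and at least $N'$ iterations are spent at $P_k$. There are at least $\alpha n/5$ such indices $k$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
We show that, for an absolute constant $C$, every integer $L\ge1$ and every real $X\ge1$, there is a $(C^LX,\,X^{1-\gamma_L})$-hard list in $\R^{3L}$. Apply Theorem~\ref{thm:nest} with
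\[
n=\max\{n_0,\lceil X^{1/3}/c_1\rceil\}=O(X^{1/3})
\]
to the list for $L-1$ and $X^{2/3}$, or to the empty list if $L=1$. The number of iterations is at least
\[
X^{1/3}\cdot X^{(2/3)(1-\gamma_{L-1})}=X^{1-\gamma_L}.
\]
The squared norms are $O(C^{L-1}X)$ with an absolute implied constant, so they are at most $C^LX$ if $C$ is large.

Now take $L=\lfloor d/3\rfloor$ and $X=1/(13C^L\eps)$. If $X<1$ the bound is trivial for small $c$, since $N_d(\eps)\ge1$. Otherwise, shrink the list by the factor $2\sqrt{C^LX}$, so that its diameter is at most $1$. For $k<X^{1-\gamma_L}$ the error is at least $(0.81-0.49)/(4C^LX)>\eps$. Hence $N_d(\eps)\ge(13C^L)^{-1}\eps^{-1+\gamma_L}$.
\end{proof}

\subsection{Upper Bound}\label{sec:upper}

The construction above shows that many consecutive iterations can make almost no progress, so we cannot argue one iteration at a time. We follow the weights of the points instead. A point that enters with a small weight must be far from the affine hull of the points that stay. Its weight can therefore become large only if the other weights help it. In suitable units, this help can turn a weight $y$ into $y^{3/2}$ and no more. A volume argument handles two of the $d$ points of a corral, and each of the others costs one such exponentiation. We prove the following, which implies the upper bound in Theorem~\ref{thm:main} by~\eqref{eq:gap}, with $g=\eps/2$.

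\begin{theorem}\label{thm:upper}
Let $d\ge2$, let $K\subseteq\R^d$ have diameter at most $1$, and let $0<g\le1$ and $\lambda=2+\log(1/g)$. If a run of a steady corral method has $v_k\ge g$ for all $k\le N$, then
\[
N\le(2^d\lambda)^{O(d)}\,g^{-1+\gamma_{d-2}} .
\]
\end{theorem}

\subsubsection{Weights and Capacities}

\emph{Step $k$} is the passage from $W_k$ to $W_{k+1}$. Let $R_k=W_{k+1}\setminus\{w_k\}$ be the set of points retained, and let $\theta_k$ be the weight of $w_k$ in $W_{k+1}$. If $R_k$ is not empty, let $h_k\le1$ be the distance of $w_k$ from $\aff R_k$. Write $f_k=|x_k|^2/2$.

\begin{lemma}\label{lem:basic}
For $k<N$ the following hold.
\begin{enumerate}
\item[(i)] $\theta_kv_k\le(d+2)(f_k-f_{k+1})$.
\item[(ii)] $\theta_k\ge g/2$, and $h_k\ge\sqrt{g/(2\theta_k)}$ if $R_k$ is not empty.
\item[(iii)] $v_k\le2$ if $k\ge1$.
\item[(iv)] If $i\le k+1$ and $\emptyset\ne E\subseteq W_i\cap W_{k+1}$, then $x_i$ and $x_{k+1}$ have the same orthogonal projection $z$ on $\aff E$, and $|x_i-z|\le|x_{k+1}-z|$.
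\end{enumerate}
\end{lemma}

\begin{proof}
Expanding $x_{k+1}$ in terms of $W_{k+1}$ gives
\[
\theta_kv_k=\ip{x_k}{x_k-x_{k+1}}=f_k-f_{k+1}+\tfrac12|x_k-x_{k+1}|^2 .
\]
Together with~\eqref{eq:steady} this yields (i). It also shows that $|x_k-x_{k+1}|^2\le2\theta_kv_k$. For every $y\in\aff R_k$ we have $v_k=\ip{x_k-x_{k+1}}{y-w_k}$. Hence $v_k^2\le2\theta_kv_kh_k^2$, which gives (ii). If $R_k$ is empty, then $\theta_k=1$.

Let $x^*$ be the nearest point of $K$ and $f^*=|x^*|^2/2$. By~\eqref{eq:gap},
\[
f_1\le\tfrac12|w_0|^2=f_0-v_0+\tfrac12|x_0-w_0|^2\le f^*+\tfrac12 .
\]
So for $k\ge1$ we have $v_k\le|x_k-x^*|\,|x_k-w_k|+\ip{x^*}{x_k-x^*}\le1+f_k-f^*\le2$.

For (iv), let $z=x(E)$. The vectors $z$ and $x_i$ are both orthogonal to the directions of $\aff E$, so $z$ is the projection of $x_i$. Moreover $|x_i-z|^2=|z|^2-|x_i|^2$. The same holds for $x_{k+1}$, which is no longer than $x_i$.
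\end{proof}

A \emph{window} is an interval of steps within $1,\ldots,N-1$. A set $E$ \emph{persists} in a window $J$ if $E\subseteq R_k$ for all $k\in J$. For $E\subseteq R_k$, let $\Lambda_k(E)\ge\theta_k$ be the total weight of $W_{k+1}\setminus E$. A window $J$ has \emph{capacity} $\Lambda$ if
\begin{equation}\label{eq:cap}
\sum_{l\in J,\ l\ge i}\theta_lv_l\le(d+2)\,\Lambda\,v_i\qquad\text{for all }i\in J .
\end{equation}
The next lemma plays the role of the trade-off between ratios in~\cite{DDY}. While the weight outside a persistent set is small, substantial steps must use up the gap.

\begin{lemma}\label{lem:cap}
If $E$ persists in a window whose last step is $k$, then the window has capacity $\Lambda_k(E)$. In particular, every window has capacity $1$. A window of capacity $\Lambda$ contains at most $2(d+2)\lambda\Lambda/\eta$ steps with $\theta_l\ge\eta$.
\end{lemma}

\begin{proof}
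The function $\ip{x_i}{x_i-\cdot}$ vanishes on $E\subseteq W_i$ and is at most $v_i$ on $K$. So
\[
f_i-f_{k+1}\le\ip{x_i}{x_i-x_{k+1}}\le\Lambda_k(E)\,v_i ,
\]
and~\eqref{eq:cap} follows from Lemma~\ref{lem:basic}(i). Taking $E=\emptyset$ gives capacity $1$.

For the last statement, divide the range $[g,2]$ of the gaps into at most $\lambda$ classes of the form $[V,2V)$. Suppose that $r$ steps with $\theta_l\ge\eta$ have gaps in one class. Applying~\eqref{eq:cap} to the first of them gives $r\eta V\le(d+2)\Lambda\cdot2V$.
\end{proof}

Our second tool limits the growth of a weight.

\begin{lemma}\label{lem:amplify}
Let $i<k$, let $E\subseteq R_i$, and suppose that $E^+=E\cup\{w_i\}$ is contained in $R_k$. If $\theta_i\le\eta$ and $\Lambda_k(E^+)\le\eta$, where $\eta<1$, then $\Lambda_k(E)\le5\eta\sqrt{2\eta/g}$.
\end{lemma}

\begin{proof}
Since $\theta_i<1$, the set $R_i$ is not empty. Let $\psi$ be the affine function that vanishes on $R_i$, equals $1$ at $w_i$, and has gradient of norm $1/h_i$. Then $|\psi|\le1/h_i$ on $K$, and $\psi(x_{i+1})=\theta_i$.

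The point $x_{k+1}$ is within distance $\eta$ of $\aff E^+$. By Lemma~\ref{lem:basic}(iv), $|x_{k+1}-x_{i+1}|\le2\eta$, and so $\psi(x_{k+1})\le\eta+2\eta/h_i$. If $\mu$ is the weight of $w_i$ in $W_{k+1}$, then also $\psi(x_{k+1})\ge\mu-\eta/h_i$. Hence
\[
\Lambda_k(E)\le\mu+\eta\le2\eta+3\eta/h_i\le5\eta/h_i ,
\]
and Lemma~\ref{lem:basic}(ii) completes the proof.
\end{proof}

\subsubsection{The Volume Argument}

We call step $k$ \emph{light} if there is a set $H_k\subseteq R_k$ with $|H_k|\le d-2$ and $\Lambda_k(H_k)\le3\theta_k$. For each light step we fix one such set. The following analogue of the area lemma of~\cite{DDY} shows that it suffices to count the light steps.

\begin{lemma}\label{lem:volume}
A window without light steps has length $O(d^2\lambda^3)$.
\end{lemma}

\begin{proof}
Let $k$ be a step of the window. Since $v_{k+1}>0$, we have $x_{k+1}\ne0$, and so $|W_{k+1}|\le d$. If $|R_k|\le d-2$, the step would be light with $H_k=R_k$. Thus $|R_k|=d-1$. For a set of $d$ points, let $\vol$ be $(d-1)!$ times the $(d-1)$-dimensional volume of its convex hull, and define
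\[
S_k=\vol(R_k\cup\{x_{k+1}\})=\theta_k\vol(W_{k+1}).
\]
List the points of $W_{k+1}$ in the order in which they last entered. By Lemma~\ref{lem:basic}(ii), each point after the first is at distance between $\sqrt{g/2}$ and $1$ from the affine hull of its predecessors. Therefore $(g/2)^d\le S_k\le1$.

Suppose that $k+1$ is also in the window. Then $R_{k+1}$ omits exactly one point $a$ of $W_{k+1}$. Let $\mu$ be the weight of $a$ in $W_{k+1}$. By Lemma~\ref{lem:basic}(iv),
\[
S_{k+1}\ge\vol(R_{k+1}\cup\{x_{k+1}\})=\mu\vol(W_{k+1})=(\mu/\theta_k)\,S_k .
\]
If $R_{k+1}=R_k$, then $a=w_k$ and $S_{k+1}\ge S_k$. Otherwise $a\in R_k$, and $\mu>2\theta_k$, since step $k$ would otherwise be light with $H_k=R_k\setminus\{a\}$. So the volume never decreases, and it doubles whenever $R_k$ changes. There are at most $d\lambda$ such changes.

Now consider a stretch in which $R_k$ is a fixed set $E$, so that $\Lambda_k(E)=\theta_k$. Divide the range $[g/2,1]$ of $\theta_k$ into at most $\lambda$ classes of the form $[\eta,2\eta)$. Up to the last step of a given class, the stretch has capacity $2\eta$. By Lemma~\ref{lem:cap} the class contains at most $4(d+2)\lambda$ steps. The stretch therefore has length $O(d\lambda^2)$.
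\end{proof}

\subsubsection{Charging the Light Steps}

Let $\Pi=401\,d(d+2)2^d\lambda^2$.

\begin{lemma}\label{lem:charge}
Let $0\le s\le d-2$ and $1\le y\le1/g$. Suppose that a set $E$ of $d-2-s$ points persists in a window $J$ of capacity $gy$. Then $J$ contains at most $\Pi^{s+1}y^{1-\gamma_s}$ light steps $k$ with $E\subseteq H_k$.
\end{lemma}

\begin{proof}
We use strong induction on $s$. First we reduce to steps for which $\Lambda_k(E)$ is not much smaller than the capacity. Consider those of the numbers $y,y/2,y/4,\ldots$ that are at least $1$. There are at most $\lambda$ of them. Assign to step $k$ the smallest such number $y'$ with $\Lambda_k(E)\le gy'$, or assign $y'=y$ if there is none. Since $\Lambda_k(E)\ge g/2$, we always have $\Lambda_k(E)\ge gy'/4$. By Lemma~\ref{lem:cap}, the steps assigned to $y'$ lie in an initial part of $J$ of capacity $gy'$. It therefore suffices to prove the bound $\Pi^{s+1}y^{1-\gamma_s}/\lambda$ for the steps with $\Lambda_k(E)\ge gy/4$.

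Define $y_j=y^{\gamma_j}$ and $\eta_j=gy_j/50$ for $0\le j\le s$. These thresholds are nonincreasing, they are less than $1$, and
\begin{equation}\label{eq:ladder}
5\eta_j\sqrt{2\eta_j/g}=\eta_{j-1}\qquad(1\le j\le s).
\end{equation}
Fix one of the steps $k$ to be counted. List the points of $H_k\setminus E$ as $b_1,\ldots,b_r$, in the order in which they last entered the corral, and note that $r\le s$. Let $E_j=E\cup\{b_1,\ldots,b_j\}$. We have $\Lambda_k(E_0)>\eta_0$, and there are two cases.

\smallskip
\noindent\emph{Case 1: $\Lambda_k(E_j)>\eta_j$ for all $j\le r$.}
Then $3\theta_k\ge\Lambda_k(H_k)>\eta_s$. By Lemma~\ref{lem:cap}, the number of such steps is at most $300(d+2)\lambda\,y^{1-\gamma_s}$.

\smallskip
\noindent\emph{Case 2: there is a smallest $j\ge1$ with $\Lambda_k(E_j)\le\eta_j$.}
Either $b_j$ has been in the corral since the start of $J$, or it last entered at a step $i\in J$ with $i<k$. In the latter case $E_{j-1}\subseteq R_i$, because $E$ persists and $b_1,\ldots,b_{j-1}$ entered earlier. Then $\theta_i>\eta_j$, since otherwise Lemma~\ref{lem:amplify} and~\eqref{eq:ladder} would give $\Lambda_k(E_{j-1})\le\eta_{j-1}$. Call the start of $J$, or step $i$ respectively, the \emph{arrival}. We charge $k$ to the triple formed by $j$, the arrival and the set $E_j$.

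Fix $j$. By Lemma~\ref{lem:cap}, the number of possible arrivals is at most
\[
1+100(d+2)\lambda\,y/y_j\le101(d+2)\lambda\,y/y_j .
\]
The set $E_j$ is contained in the corral present just after the arrival, so there are at most $2^d$ choices for it.

Now fix a triple. Consider the window that begins just after the arrival and ends at the last step charged to the triple. The set $E_j$ persists in this window, so the window has capacity $\eta_j\le gy_j$. Every charged step $k$ is light and has $E_j\subseteq H_k$. By induction, at most $\Pi^{s}y_j^{1-\gamma_{s-j}}$ steps are charged to the triple. Since $\gamma_j\gamma_{s-j}=\gamma_s$, we have
\[
\frac{y}{y_j}\cdot y_j^{1-\gamma_{s-j}}=y^{1-\gamma_s}.
\]
Summing over $j$, Case 2 accounts for at most $101\,s(d+2)2^d\lambda\,\Pi^sy^{1-\gamma_s}$ steps.

\smallskip
The two cases together give at most $\Pi^{s+1}y^{1-\gamma_s}/\lambda$ steps. Case 2 does not occur when $s=0$, so the argument includes the base of the induction.
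\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply Lemma~\ref{lem:charge} to the window of all steps $1,\ldots,N-1$, with $E=\emptyset$, $s=d-2$ and $y=1/g$. There are at most $\Pi^{d-1}g^{-1+\gamma_{d-2}}$ light steps. By Lemma~\ref{lem:volume}, each stretch before, between or after them has length $O(d^2\lambda^3)$.
\end{proof}

\section{Conclusions and Open Problems}\label{sec:concl}

We have shown that the $O(1/\eps)$ bound for GJK and Wolfe's algorithm can be improved by a power of $1/\eps$ in every fixed dimension, that this power is $e^{-\Theta(d)}$, and that the advantage disappears at dimension $\Theta(\log\log(1/\eps))$.

The exact exponent for $d\ge4$ remains open. Our upper bound pays one factor of $2/3$ for each dimension, while our construction spends three dimensions to obtain one such factor. In $\R^4$, for example, we know only that the exponent of $1/\eps$ lies between $1/3$ and $5/9$. It would also be interesting to extend the upper bound from the squared norm to general smooth convex objectives. Finally, our hard instances depend on precisely aligned floors and walls, and we do not know how much of the lower bound survives a random perturbation of $K$.

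\end{document}
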